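\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\dv}{div}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lemm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{On the optimal constant in a Severi type inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

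\begin{abstract}
Let $f\colon X\to A$ be a morphism from a smooth projective variety to an abelian variety, with $k$-dimensional image and with $n$-dimensional general fibers whose canonical map is generically finite. Z.~Jiang proved that $\vol(X)\geq 2\,k!\,\chi(f_*\omega_X)$. We determine the optimal constant for all $n,k\geq1$. It is an explicit function of the first $n+1$ terms of the sequence $1,3,13,83,713,\dots$, and it exceeds $2\,k!$ whenever $k\geq2$. For $k\geq 2$ we also describe the fibers of the varieties which are close to the bound.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\CC$. The slope inequality of Xiao \cite{X} and Cornalba--Harris \cite{CH} says that a relatively minimal fibration $f\colon S\to C$ of a surface by curves of genus $g\geq2$ satisfies
\[K_{S/C}^2\geq \frac{4(g-1)}{g}\deg f_*\omega_{S/C}.\]
By applying it to a tower of \'etale covers, Pardini \cite{P} obtained Severi's inequality $\vol(S)\geq4\chi(\omega_S)$ for surfaces of maximal Albanese dimension. In any dimension, the corresponding inequality $\vol(X)\geq2(\dim X)!\,\chi(\omega_X)$ is due to Barja \cite{Ba} and Zhang \cite{Z1}; see \cite{BPS} for refinements.

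This article is about fibers of positive dimension. Let $f\colon X\to A$ be a morphism from a smooth projective variety to an abelian variety. We write $F$ for a connected component of a general fiber of $X\to f(X)$, and we assume that
\[k:=\dim f(X)\geq1,\qquad n:=\dim F\geq1.\]

\begin{theo}[Jiang \cite{J}]\label{jiang}
If the canonical map of $F$ is generically finite, then $\vol(X)\geq2\,k!\,\chi(f_*\omega_X)$.
\end{theo}

When $F$ is a curve of genus $g$, Zhang \cite{Z2} had obtained the constant $2(k+1)!\frac{g-1}{g+k-1}$, which is again $2\,k!$ for $g=2$. He also showed that $2\,k!$ is optimal if more general nef line bundles are allowed in place of $K_X$. The hypothesis on $F$ cannot be dropped: Hu and Zhang \cite{HZ1,HZ2} proved that the optimal inequality for irregular threefolds of general type is $\vol(X)\geq\frac43\chi(\omega_X)$, with equality for some threefolds with $k=1$. Two questions remain.
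\begin{itemize}
\item[(1)] What is the best constant in Theorem \ref{jiang} for given $n$ and $k$?
\item[(2)] Which fibers occur when this constant is attained?
\end{itemize}
As far as we know, no constant larger than $2\,k!$ has appeared in the literature for any pair $(n,k)$.

Define integers $w_m$ by
\[w_0=1,\qquad w_m=(2m+1)w_{m-1}-2(w_0+\dots+w_{m-2}).\]
The sequence begins $1,3,13,83,713,7643$. Let $h_k$ be the complete homogeneous symmetric polynomial of degree $k$, let $p_k$ be the sum of $k$-th powers, and put
\[c_{n,k}=\frac{h_k(w_0,\dots,w_n)}{p_k(w_0,\dots,w_n)}.\]
Our main result answers the first question.

\begin{theo}\label{main}
If the canonical map of $F$ is generically finite, then
\[\vol(X)\geq 2\,k!\,c_{n,k}\,\chi(f_*\omega_X).\]
For all $n,k\geq1$, equality holds for the Albanese morphism of some variety of general type satisfying this hypothesis.
\end{theo}

For instance,
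\[c_{n,1}=1,\qquad c_{1,k}=\frac{3^{k+1}-1}{2(3^k+1)},\qquad c_{2,2}=\frac{234}{179},\qquad c_{3,2}=\frac{4267}{3534}.\]
For $k\geq2$ we have $1<c_{n,k}<\frac32$ and $c_{n,k}=1+\frac1{2n}+O(n^{-2})$. So Theorem \ref{jiang} is sharp exactly when $k=1$, although $2\,k!$ is the best constant independent of $n$.

For the second question, call $F$ \emph{special} if its canonical model is a double cover of $\PP^n$ with an equation
\[z^2=\sum_{j=0}^{n-1}u_0^2\cdots u_{j-1}^2u_j\big(u_{j+1}^{2(n-j)+3}+u_j^2C_j\big)+C_n\,u_0^2\cdots u_{n-1}^2u_n^4,\]
where $C_j\in\CC[u_j,\dots,u_n]$ is a form of degree $2(n-j)+1$ for $j<n$, and $C_n\in\CC$.

\begin{theo}\label{gap}
Let $k\geq2$. There is $\epsilon>0$, depending only on $n$ and $k$, with the following property. If the canonical map of $F$ is generically finite and $\vol(X)<2\,k!\,(c_{n,k}+\epsilon)\chi(f_*\omega_X)$, then a very general $F$ is special.
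\end{theo}

We do not classify the total spaces $X$ for which equality holds.

The proof starts from Pardini's covering trick. We then expand pluricanonical forms along a fiber, in the spirit of Xiao's method and of Zhang's iterated filtrations \cite{Z2}. Cutting an Okounkov body \cite{LM,KK} along rays reduces the problem to an estimate for the $k$-th moment of a concave function, a version of the concave transform of Boucksom and Chen \cite{BC}. The difficult fibers are the double covers of $\PP^n$ branched in degree $2n+4$. For these, Kawamata--Viehweg vanishing yields linear inequalities for the concave function, attached to each degeneration of the branch divisor (Proposition \ref{key}). We then use the fact that the double cover has canonical singularities to find a degeneration whose inequalities give the sharp bound.

\section{Preliminaries}

In Sections 2--4 we fix $n\geq1$ and $k\geq2$, and write $c=c_{n,k}$. The letter $\epsilon$ denotes a positive number depending only on $n$ and $k$.

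\subsection{The constants}
Put $r_m=(w_0+\dots+w_{m-1})/w_m$ and $\alpha_m=w_{m-1}/w_m$. Then $r_0=0$ and
\begin{equation}\label{rec}
\alpha_m^{-1}=2m+1-2r_{m-1},\qquad r_m=\alpha_m(1+r_{m-1}).
\end{equation}
Thus $r_1,\dots,r_4$ are $\frac13,\frac4{13},\frac{17}{83},\frac{100}{713}$. By induction $0<r_m\leq\frac13$ for $m\geq1$, so $\frac1{2m+1}\leq\alpha_m\leq\frac1{2m}$ and $\alpha_m\geq\frac34r_m$. Induction also gives $r_m\leq\frac1{2m-1}$ for $m\geq4$, since $\frac{2m-2}{4m^2-4m-5}\leq\frac1{2m-1}$ in this range.

Put $s_2=\frac38$ and $s_m=\frac3{6m-5}$ for $m\geq3$. Then
\begin{equation}\label{sm}
r_m<s_m\leq\tfrac38,\qquad s_m-\tfrac12s_m^2>r_m-\tfrac1{16}r_m^2\qquad(m\geq2).
\end{equation}
This is a direct check for $m=2,3$. For $m\geq4$ it follows from $s_m-\frac12s_m^2\geq\frac1{2m-1}$.

Let $\rho=(\rho_0,\dots,\rho_n)$ with $\rho_j=w_{n-j}/w_n$. Then $\rho_0=1$, $\rho_{j+1}=\alpha_{n-j}\rho_j$, $\sum_{l>j}\rho_l=r_{n-j}\rho_j$ and $c=h_k(\rho)/p_k(\rho)$. Since $h_k(\rho)\geq p_k(\rho)+r_n$, we have
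\begin{equation}\label{cbound}
1+\frac{r_n}{1+r_n^2}\leq c\leq h_k(\rho)<\prod_{j\geq1}\frac1{1-\rho_j}\leq\frac1{1-r_n}\leq\frac32.
\end{equation}
This proves the estimates for $c_{n,k}$ stated in the introduction.

\begin{lemm}\label{num}
Let $x=(x_0,\dots,x_n)\in[0,1]^{n+1}$ with $x_0=1$. Assume that either
\begin{itemize}
\item[(a)] $x_j\geq\rho_j$ for all $j$; or
\item[(b)] for some $0\leq i\leq n-2$, we have $x_j\geq\rho_j$ for $j\leq i+1$ and $x_{i+1}+x_{i+2}\geq s_{n-i}\rho_i$.
\end{itemize}
Then $h_k(x)\geq c\,p_k(x)$. The inequality is strict in case {\rm(b)}, and in case {\rm(a)} unless $x=\rho$.
\end{lemm}

\begin{proof}
Let $\Phi=h_k-c\,p_k$. Then $\Phi(\rho)=0$ and
\begin{equation}\label{der}
\partial_j\Phi(x)=\sum_{l=0}^{k-1}h_{k-1-l}(x)\,x_j^l-ck\,x_j^{k-1}.
\end{equation}
For $j\geq1$ the sum is at least $h_{k-1}(1,x_j,x_j)\geq\max\{1,\frac{k(k+1)}2x_j^{k-1}\}$. As $c<\frac32$, we get $\partial_j\Phi>0$. This settles (a).

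In case (b), write $r,s,\alpha$ for $r_{n-i},s_{n-i},\alpha_{n-i}$. By monotonicity we may assume that $x_j=\rho_j$ for $j\leq i$, that $x_j=0$ for $j>i+2$, and that $x_{i+1}+x_{i+2}=s\rho_i$, still with $x_{i+1}\geq\rho_{i+1}$.

If $k=2$, then $\Phi=\frac12p_1^2-(c-\frac12)p_2$ and $p_2(x)-p_2(\rho)\leq\rho_i^2(s^2-\alpha^2)$. Using $\alpha\geq\frac34r$ and \eqref{sm}, we find
\[\Phi(x)\geq\rho_i(s-r)+\tfrac12\rho_i^2(s^2-r^2)-\rho_i^2(s^2-\alpha^2)\geq\rho_i^2\big(s-r-\tfrac12s^2+\tfrac1{16}r^2\big)>0.\]

Let $k\geq3$. We differentiate $\Phi$ along the segment from $\rho$ to $x$. At a point of this segment, $h_l$ is non-decreasing in $l$, because the first coordinate is $1$. An increasing coordinate has value $t\leq\frac38$, and $h_{k-2}\geq1+t$. By \eqref{der}, the corresponding partial derivative is at least
\[h_{k-1}+(1+t)t+t^2-\tfrac92t^2\geq h_{k-1}.\]
Put $\beta=\rho_{i+2}+\dots+\rho_n=\rho_i(r-\alpha)\leq\frac14\rho_ir$. The decreasing coordinates are at most $\beta$, so their partial derivatives are at most $h_{k-1}/(1-\beta)$. Their total decrease is at most $\beta$, and the sum of all coordinates increases by $\rho_i(s-r)$. Hence the derivative of $\Phi$ is at least
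\[h_{k-1}\Big(\rho_i(s-r)-\frac{\beta^2}{1-\beta}\Big)\geq h_{k-1}\,\rho_i\big(\tfrac7{16}r^2-\tfrac18r^2\big)>0.\qedhere\]
\end{proof}

\subsection{Integrals of concave functions}
For an upper semicontinuous concave function $\varphi\geq0$ on a convex body in $\RR^n$, put
\[I(\varphi)=\frac{(n+k)!}{k!}\int\varphi^k.\]
An affine function on the standard simplex with vertex values $x=(x_0,\dots,x_n)$ has $I(\varphi)=h_k(x)$. Hence a concave function on any lattice simplex with vertex values $x$ has $I(\varphi)\geq h_k(x)$.

\begin{lemm}\label{placing}
Let $a_0,\dots,a_N$ be distinct lattice points in the domain of $\varphi$ which affinely span $\RR^n$, with $\varphi(a_0)\geq\dots\geq\varphi(a_N)$. Then $I(\varphi)\geq\varphi(a_0)^k+k\sum_{j\geq1}\varphi(a_j)^k$.
\end{lemm}

\begin{proof}
Order points with the same value of $\varphi$ by increasing Euclidean norm. By concavity, $a_j$ is then outside the convex hull of the previous points. We triangulate the successive convex hulls as follows. If $a_j$ is outside the previous affine span, we replace every maximal simplex by its cone with vertex $a_j$. Otherwise we add the cones over the boundary faces visible from $a_j$.

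Consider the sum, over all maximal simplices, of $h_k$ of the vertex values. It starts at $\varphi(a_0)^k$. Put $t=\varphi(a_j)$. A step of the second kind increases it by at least $h_k(t,t)\geq kt^k$. A step of the first kind increases each term $h_k(x)$ by $t\,h_{k-1}(x,t)\geq kt^k$. The final sum is at most $I(\varphi)$.
\end{proof}

\begin{lemm}\label{edge}
Let $\varphi$ be defined on the standard simplex with vertices $e_0,\dots,e_n$, and let $i\leq n-2$. Let $x_{i+1}$ be the maximum and $\frac12(x_{i+1}+x_{i+2})$ the mean of $\varphi$ on the edge $[e_{i+1},e_{i+2}]$. Put $x_j=\varphi(e_j)$ for the other indices. Then
\[0\leq x_{i+2}\leq x_{i+1},\qquad p_k(x)\geq\sum_j\varphi(e_j)^k,\qquad I(\varphi)\geq h_k(x).\]
\end{lemm}

\begin{proof}
Identify the edge with $[0,1]$. The decreasing rearrangement $\varphi^*$ of $\varphi|_{[0,1]}$ is concave. So $x_{i+2}\geq\varphi^*(1)=\min\{\varphi(e_{i+1}),\varphi(e_{i+2})\}$, and the first two assertions follow.

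Let $l$ be the affine function with $l(0)=x_{i+1}$ and $l(1)=x_{i+2}$. The concave function $\varphi^*-l$ vanishes at $0$ and has mean zero, so it is first non-negative and then non-positive. Thus, for a differentiable convex function $\Psi$ on $\RR_{\geq0}$,
\[\int_0^1\Psi(\varphi)-\int_0^1\Psi(l)\geq\int_0^1\Psi'(l)(\varphi^*-l)\geq0.\]
Write a point of the simplex as $(1-\sigma)a+\sigma b$, with $b$ on the edge and $a$ on the opposite face. The value of $\varphi$ there is at least $(1-\sigma)l'(a)+\sigma\varphi(b)$, where $l'$ is the affine interpolation of the $x_j$ on the face. Raise to the $k$-th power and integrate first in $b$. By the displayed inequality we may replace $\varphi(b)$ by $l(b)$. This gives the affine function with vertex values $x$.
\end{proof}

\subsection{An extension lemma}
Let $Y$ be a variety, $U\subset\CC(Y)$ a non-zero subspace with finite basis $(g_j)$, and $\delta\in\QQ_{>0}$. Let $J(U,\delta)$ be the space of rational forms $\omega$ of top degree with
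\[\int_Y\frac{|\omega|^2}{(\sum|g_j|^2)^{\delta}}<\infty.\]
This space is a birational invariant and grows with $U$. The condition is preserved by generically finite pullback. Put $D_U=-\min_j\dv(g_j)$. If $Y$ is smooth and projective, $U$ generates $\cO(D_U)$, and $D_U$ has simple normal crossing support, then $J(U,\delta)=H^0(Y,\omega_Y(\lceil\delta D_U\rceil))$.

We call $U$ \emph{big} if it defines a generically finite map to projective space. Let $E\subset Y$ be a prime divisor not contained in the singular locus. We write $U_E\subset\CC(E)$ for the restriction of the subspace $U^0\subset U$ of functions without a pole along $E$. The next lemma is a standard use of vanishing.

\begin{lemm}\label{ext}
Assume that $U_E$ is non-zero and big, and that $U$ contains functions of positive order and of negative order along $E$. Then $U$ is big, and every element of $J(U_E,\delta)$ is the residue of an element of $J(U,\delta)$ with at most a simple pole along $E$.
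\end{lemm}

\begin{proof}
Let $0\neq g\in U$ vanish along $E$, and let $g_0\in U$ have order zero. Then $g/g_0$ is transcendental over any set of functions whose restrictions to $E$ are algebraically independent. So $U$ is big.

Pass to a smooth projective model on which $U$ and $U^0$ generate $\cO(D_U)$ and $\cO(D_{U^0})$, and on which $D_U$, $D_{U^0}$, $\dv(g)$ and $E$ together have simple normal crossing support. The coefficient of $E$ is positive in $D_U$, zero in $D_{U^0}$ and negative in $-\dv(g)$. Let $D'$ be the convex combination of $D_U$ and $-\dv(g)$ in which $E$ does not appear. For a small rational $\tau>0$, put $D=(1-\tau)D_{U^0}+\tau D'$. Then $D$ is nef and big, and
\[\lceil\delta D_{U^0}\rceil\leq\lceil\delta D\rceil\leq\lceil\delta D_U\rceil-E.\]
By Kawamata--Viehweg vanishing, the residue map
\[H^0\big(Y,\omega_Y(E+\lceil\delta D\rceil)\big)\to H^0\big(E,\omega_E(\lceil\delta D\rceil|_E)\big)\]
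is surjective. Its source lies in $J(U,\delta)$ and its target contains $J(U_E,\delta)$.
\end{proof}

\subsection{Canonical maps of degree two}
We use Kawamata's extension theorem \cite[Theorem A]{Ka}. Let $D$ be a smooth divisor on a smooth projective variety $Y$, such that $K_Y+D$ is $\QQ$-linearly equivalent to the sum of an ample $\QQ$-divisor and an effective $\QQ$-divisor not containing $D$. Then $H^0(Y,d(K_Y+D))\to H^0(D,dK_D)$ is surjective for $d\geq2$.

Case (iii) of the next lemma goes back to Kobayashi \cite{Ko}. See \cite{CEW} for related volume estimates.

\begin{lemm}\label{types}
Let $F$ be a smooth projective $n$-fold whose canonical map has degree $2$ onto its image $Z$. Then one of the following holds:
\begin{itemize}
\item[(i)] $\vol(F)\geq4$;
\item[(ii)] $n\geq2$, $p_g(F)=n+1$ and $\vol(F)\geq2+\frac2n$;
\item[(iii)] the canonical model of $F$ is a double cover of $\PP^n$ branched along a divisor $B$ of degree $2n+4$, and $(\PP^n,\frac12B)$ is klt.
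\end{itemize}
\end{lemm}

\begin{proof}
Since $\vol(F)\geq2\deg Z$, we may assume that $p_g(F)=n+1$ and $Z=\PP^n$. We may also assume that the canonical map is a morphism. Its Stein factorization is a double cover $\overline F\to\PP^n$ branched along a divisor $B$ of some degree $2e$. We have
\[H^0(K_F)\subset H^0(K_{\overline F})=H^0(\cO_{\PP^n}(e-n-1)),\]
so $e\geq n+2$. If $e=n+2$, this inclusion is an equality. Then $\omega_{\overline F}$ is ample and is generated by forms regular on $F$. Hence $\overline F$ is the canonical model, and $(\PP^n,\frac12B)$ is klt by \cite[Proposition 5.20]{KM}.

Let $e\geq n+3$. Let $M$ be the pullback of $\cO(1)$, and let $F=F_0\supset\dots\supset F_{n-1}$ be the preimages of a general flag of linear subspaces. By adjunction, $K_{F_j}-(j+1)M$ is effective. For $j\leq n-2$, let $P_d$ be the free part of $|d(K_{F_j}+M)|$ on a resolution. Then $P_d-d(j+2)M$ is effective, so
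\[d^{\,n-j}\vol(K_{F_j}+M)\geq P_d^{n-j}\geq d(j+2)\,P_d^{n-j-1}\cdot M.\]
By the extension theorem, $P_d$ induces the free part of $|dK_{F_{j+1}}|$ on the strict transform of $F_{j+1}$. Letting $d\to\infty$ gives $\vol(K_{F_j}+M)\geq(j+2)\vol(F_{j+1})$. As $\frac{j+2}{j+1}K_{F_j}-(K_{F_j}+M)$ is effective, we obtain
\[\frac{\vol(F_j)}{(j+1)^{n-j}}\geq\frac{\vol(F_{j+1})}{(j+2)^{n-j-1}}.\]
Thus $\vol(F)\geq\frac1n\vol(F_{n-1})=\frac{2e-4}n\geq2+\frac2n$, and (i) or (ii) holds.
\end{proof}

\section{Severi type inequalities along rays}\label{rays}

In Sections 3 and 4, $X$ is a smooth projective variety of dimension $n+k$ and $\pi\colon X\to\PP^k$ is a surjective morphism. Put
\[H=\pi^*\cO(1),\qquad L=K_X+(2k+1)H.\]
Let $F$ be a connected component of the fiber over a very general point, and let $R=\bigoplus R_d$ be its canonical ring. We assume that the canonical map of $F$ is generically finite, of degree $\gamma$ onto its image $Z$. Let $S\subset R$ be the subring generated by $R_1$.

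\subsection{Reduction to a ray}
Choose affine coordinates $T_1,\dots,T_k$ centered at $\pi(F)$. Let $Y_j$ be the component of $\{T_1=\dots=T_j=0\}$ containing $F$. The flag $X=Y_0\supset\dots\supset Y_k=F$ is smooth along $F$. We trivialize $H$ over the affine chart, so that a monomial $T^b$ is a section of $eH$ whenever $|b|:=\sum b_j\leq e$. We identify $K_X|_F$ with $K_F$ by means of $dT_1\wedge\dots\wedge dT_k$.

Given a non-zero section $s$ of $dK_X+eH$, divide it near $F$ by the highest possible power of $T_1$, restrict to $Y_1$, and continue along the flag. This gives an exponent $\nu(s)\in\NN^k$ and a leading coefficient $[s]\in R_d\setminus\{0\}$. Both are compatible with products. For $a\in\NN^k$, consider the vector spaces
\begin{align*}
W_{d,a}&=\{[s]: s\in H^0(X,dL),\ \nu(s)=a\}\cup\{0\}\subset R_d,\\
W_a&=\{[s]: s\in H^0(X,K_X),\ \nu(s)=a\}\cup\{0\}\subset R_1.
\end{align*}
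Then $W_{d,a}W_{d',a'}\subset W_{d+d',a+a'}$ and $\sum_a\dim W_a=p_g(X)$. By Popa and Schnell \cite[Theorem 1.4]{PS}, the sheaf $\pi_*\omega_X^{d}\otimes\cO(d(k+1))$ is globally generated. Therefore
\begin{equation}\label{full}
W_{d,a}=R_d\qquad\text{if }|a|\leq kd.
\end{equation}
In particular $L$ is big.

Complete the flag by an admissible flag on $F$, and let $\Delta\subset\RR^k\times\RR^n$ be the Okounkov body of $L$. It is compact and convex, of Euclidean volume $\vol(L)/(n+k)!$ by \cite[Theorem A]{LM}. For $a\in\RR^k$, let $V(a)$ be $n!$ times the volume of the slice of $\Delta$ over $a$. Since $\Delta$ is compact, $V$ is upper semicontinuous, and counting lattice points gives
\begin{equation}\label{slice}
V(a)\geq\limsup\frac{n!\dim W_{d,a_d}}{d^n}\qquad\text{along any sequence with }d\to\infty,\ a_d/d\to a.
\end{equation}
Let $N$ be the function equal to $\dim W_a$ on each open cube $a+(0,1)^k$, and to zero elsewhere. For $\theta\in\RR_{>0}^k$ with $|\theta|=1$ and $0\leq j<p_g(F)$, put
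\[\cV(\theta)=\binom{n+k}k\int_0^\infty kt^{k-1}V(t\theta)\,dt,\qquad\lambda_j(\theta)=\sup\{t>0:N(t\theta)>j\},\]
with $\sup\emptyset=0$. Write $\lambda=(\lambda_0,\lambda_1,\dots)$.

\begin{lemm}\label{reduction}
If $C>0$ and $\cV(\theta)\geq C\,p_k(\lambda(\theta))$ for all rational $\theta$, then $\vol(L)\geq C\,k!\,p_g(X)$.
\end{lemm}

\begin{proof}
Put $\mathcal N(\theta)=\int_0^\infty kt^{k-1}N(t\theta)\,dt$, so that $\mathcal N(\theta)\leq p_k(\lambda(\theta))$. By Fatou's lemma, $\cV$ is upper semicontinuous and $\mathcal N$ is lower semicontinuous. So $\cV\geq C\mathcal N$ for all $\theta$. Integrating over $\theta$ gives $\binom{n+k}k\int V\geq C\int N$, which is the assertion.
\end{proof}

\subsection{Weights}
Until the end of Section 4 we fix a rational $\theta$ and drop it from the notation. The $\lambda_j$ are then rational. We assume $\lambda_0>0$, since otherwise there is nothing to estimate.

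For $d\geq1$ and $t\in\QQ_{\geq0}$, we say that $0\neq g\in R_d$ has \emph{weight $\geq t$} if $g^r\in W_{rd,rt\theta}$ for all sufficiently divisible $r$. These lower bounds add under products. By \eqref{full}, every $g$ has weight $\geq0$. It follows that weight $\geq t$ implies weight $\geq t'$ for $t'\leq t$.

For each $j$ there is a subspace $E_j\subset R_1$ of dimension $>j$ whose non-zero elements have weight $\geq\lambda_j$. If $\lambda_j=0$, take $R_1$. Otherwise $\lambda_j\theta\in a+[0,1]^k$ for some $a$ with $\dim W_a>j$. We can take $E_j=W_a$, because $s^rT^{r(\lambda_j\theta-a)}$ is a section of $rL$ for $s\in H^0(K_X)$.

Let $\val$ be a valuation of $\CC(Z)$ with value group $\ZZ^n$, given by local coordinates at a smooth point or, if $S$ is a polynomial ring, by an ordering of the monomials. Fix $0\neq g_0\in S_1$ and put $\val(g)=\val(g/g_0^d)$ for $g\in S_d$. Consider the points $(\val(g)/d,\,t/d)$, where $g\in S_d$ has weight $\geq t$. They form a bounded set which is stable under rational convex combinations. Its closure is the region under the graph of an upper semicontinuous concave function $\varphi\geq0$ on a convex body in $\RR^n$.

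\begin{lemm}\label{basic}
\begin{itemize}
\item[(1)] $\cV\geq\gamma I(\varphi)$.
\item[(2)] $\val(R_1\setminus\{0\})$ consists of $p_g(F)$ points, and $\varphi\geq\lambda_j$ on at least $j+1$ of them.
\item[(3)] $\cV\geq\vol(F)\lambda_0^k$.
\end{itemize}
\end{lemm}

\begin{proof}
Let $t>0$ be rational. The set $\{\varphi>t\}$ lies in the closure of the union of the polytopes
\[Q_d=\tfrac1d\operatorname{conv}\val\big((S\cap W_{d,dt\theta})\setminus\{0\}\big),\]
and $Q_d\subset Q_{d'}$ if $d\mid d'$. Assume that $Q_d$ has dimension $n$. The differences of the values which define it generate a subgroup $\Lambda\subset\ZZ^n$ of finite index $\iota$. By Khovanskii's theorem on sums of finite sets \cite{Kh}, the products of $r$ elements of $S\cap W_{d,dt\theta}$ take $(rd)^n\vol(Q_d)/\iota+o(r^n)$ values. These lie in a single coset of $\Lambda$.

Multiply these products by $\iota$ fixed elements of $S$ of equal degree whose values represent $\ZZ^n/\Lambda$. Then multiply by $\gamma$ fixed elements of $R$ of equal degree which are linearly independent over $S$. By \eqref{full}, we obtain
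\[\dim W_{rd+e,\,rdt\theta}\geq\gamma(rd)^n\vol(Q_d)+o(r^n)\]
for a fixed $e$. So \eqref{slice} gives $V(t\theta)\geq\gamma\,n!\vol\{\varphi>t\}$. This extends to real $t$ by semicontinuity, and integration gives (1).

A subspace of $R_1$ of dimension $l$ has exactly $l$ values. Applying this to $R_1$ and $E_j$ gives (2).

Finally, if $g\in E_0$, then $g^rR_{d-r}\subset W_{d,r\lambda_0\theta}$ for divisible $r$. So $V(t\theta)\geq(1-t/\lambda_0)^n\vol(F)$ for $t<\lambda_0$, which gives (3).
\end{proof}

\subsection{General fibers}

\begin{prop}\label{easy}
Assume that $\gamma\geq3$, or that $\gamma=2$ and $F$ satisfies {\rm(i)} or {\rm(ii)} of Lemma \ref{types}. Then $\cV\geq2(c+\epsilon)p_k(\lambda)$.
\end{prop}

\begin{proof}
Put $\cV'=\cV/\lambda_0^k$, and define $s\geq0$ by $p_k(\lambda)=\lambda_0^k(1+s^k)$. Define $\val$ by local coordinates at a smooth point of $Z$ which are ratios of linear forms with a common denominator. The values of $R_1$ then affinely span $\RR^n$. Lemmas \ref{placing} and \ref{basic} give
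\begin{equation}\label{two}
\cV'\geq\gamma(1+ks^k),\qquad\cV'\geq\vol(F).
\end{equation}
If $\gamma\geq3$ or $s\geq1$, then $\cV'\geq3(1+s^k)$, and we are done because $c<\frac32$. So let $\gamma=2$ and $s<1$.

In case (i), average the inequalities \eqref{two} with coefficients $\frac2{k+1}$ and $\frac{k-1}{k+1}$. We get $\cV'\geq\frac{4k}{k+1}(1+s^k)$. It remains to see that $c<\frac{2k}{k+1}$. This follows from \eqref{cbound} if $k\geq3$ or $n\geq3$, and it holds for $c_{1,2}=\frac{13}{10}$ and $c_{2,2}=\frac{234}{179}$.

In case (ii), the values of $R_1$ are the vertices of a simplex. Since $\sum_{j\geq1}(\lambda_j/\lambda_0)^l\geq s^l$ for $1\leq l\leq k$, we have
\[\cV'\geq2h_k(\lambda/\lambda_0)\geq2h_k(1,s).\]
If $s\geq s_n$, we conclude by Lemma \ref{num}(b) with $i=0$ and the compactness of $[s_n,1]$. If $s<s_n$, we use $\cV'\geq2+\frac2n$, and it suffices to check that $c(1+s_n^k)<1+\frac1n$. For $n\geq3$ we have $s_n\leq\frac1{n+1}$, so Lemma \ref{num}(b) gives
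\[c(1+s_n^k)<h_k(1,s_n)<1+\tfrac1n.\]
For $n=k=2$ the inequality reads $\frac{234}{179}\cdot\frac{73}{64}<\frac32$. For $n=2$ and $k\geq3$, we have $c<\frac{169}{120}$ by \eqref{cbound}, and $\frac{169}{120}\cdot\frac{539}{512}<\frac32$.
\end{proof}

\section{Double covers of projective space}

We now assume that $F$ satisfies (iii) of Lemma \ref{types}. Thus
\[S=\CC[u_0,\dots,u_n],\qquad R=S\oplus zS,\qquad z^2=B(u_0,\dots,u_n),\qquad\deg B=2n+4.\]
An element $g\in R_d$ corresponds to the pluricanonical form $g\,(\Omega/z)^d$, where
\[\Omega=\sum_j(-1)^ju_j\,du_0\wedge\dots\wedge\widehat{du_j}\wedge\dots\wedge du_n.\]
We always take $u_0\in E_0$, so that $u_0$ has weight $\geq\lambda_0$.

\subsection{A positivity property}
Give the variables rational degrees $\xi=(\xi_0,\dots,\xi_n)$, not all equal. For a form $g$, let $\xi(g)$ be the lowest $\xi$-degree of its terms, and let $\ini(g)$ be the sum of the terms of this $\xi$-degree. Both notations extend to quotients of forms. Put $\overline B=\ini(B)$.

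Let $\val(g)\in\NN^{n+1}$ be the lexicographically smallest exponent in $\ini(g)$. We regard the associated function $\varphi$ as a function on the simplex whose vertices $e_0,\dots,e_n$ are the unit vectors of $\RR^{n+1}$.

Let $\cQ$ be a finite set of pairwise non-proportional irreducible $\xi$-homogeneous forms, containing the $u_j$ and the factors of $\overline B$. Let $\Gamma$ be the multiplicative group generated by $\cQ$ and $\CC^*$. For $\mu\in\ZZ^{\cQ}$, write $q^\mu\in\Gamma$ for the corresponding product.

\begin{defi}
An element $h\in\Gamma$ of degree $-n-1$ is \emph{logarithmic} if $h\Omega$ is a linear combination of forms $d\log\chi_1\wedge\dots\wedge d\log\chi_n$, with $\chi_j\in\Gamma$ of degree zero. A homomorphism $y\colon\Gamma/\CC^*\to\RR$ is \emph{admissible} if $y\geq0$ on $\cQ$, $y(u_0)\geq1$, and $y(\overline Bh^2)\geq0$ for every logarithmic $h$.
\end{defi}

\begin{prop}\label{key}
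Let $G\in\Gamma$ be a form of positive degree and let $\beta>0$. If $y(G)\geq\beta\deg G$ for all admissible $y$, then $\varphi(\val(G)/\deg G)\geq\beta\lambda_0$.
\end{prop}

\begin{proof}
Consider the pairs $(a,\mu)\in\NN^k\times\NN^{\cQ}$ such that $q^\mu=\ini(g)$ for some $g\in S\cap W_{\deg q^\mu,a}$. They form a semigroup. Let $\cC$ be the convex cone it generates. Every rational point of $\cC$ has a positive multiple in the semigroup. By \eqref{full}, $\cC$ contains all $(a,\mu)\geq0$ with $|a|\leq k\deg q^\mu$.

\smallskip\noindent\emph{Claim. Let $h$ be logarithmic, and write $\overline Bh^2=q^b$ up to a scalar. Let $(a,\mu)$ be an interior point of $\cC$ with $\mu$ integral and all $a_j\in\QQ\setminus\ZZ$. Then $(a,\mu+\frac12b)\in\cC$.}

\smallskip
Put $d=\deg q^\mu$. We prove the claim in two steps, and then deduce the proposition.

\smallskip\noindent\emph{Step 1: extension to $\PP^n$.}
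Let $E$ be the toric divisor over $\PP^n$ whose valuation is a positive multiple of $\xi$. Restriction to $E$ identifies the field of $\xi$-homogeneous rational functions of $\xi$-degree zero with $\CC(E)$. A rational function of order zero along $E$ has the same restriction as its initial form.

Choose $\tau=u_j/u_l$ with $\xi(\tau)\neq0$. We can write $h\Omega=d\log\tau\wedge\omega$, where $\omega\neq0$ is a linear combination of forms $d\log\chi_2\wedge\dots\wedge d\log\chi_n$ in which the $\chi_j\in\Gamma$ have degree and $\xi$-degree zero. So $h\Omega$ has a simple pole along $E$, and its residue is a non-zero multiple of $\omega|_E$.

Since $(a,\mu)$ is interior, there are integers $r,e\geq1$, with $ra$ integral, such that
\[U=(S\cap W_{rd,ra})/q^{r\mu}\subset\CC(\PP^n)\]
contains functions with initial forms $1$, $\tau^{\pm e}$, and $\chi^{\pm e}$ for every $\chi$ occurring in $\omega$. Then $U_E$ is big, because $\omega\neq0$. Moreover $\omega|_E\in J(U_E,\frac1r)$. Indeed, for each non-zero term of $\omega$, the substitution $x_j=\log|\chi_j|$ bounds the integral by a multiple of
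\[\int_{\RR^{n-1}}\exp\big(-\tfrac{2e}r\max|x_j|\big)\,dx<\infty.\]
By Lemma \ref{ext}, $U$ is big, and some $\omega'\in J(U,\frac1r)$ has a simple pole along $E$ with the same residue as $h\Omega$. The rational section $q^\mu\omega'$ of $\omega_{\PP^n}(d)$ is locally square integrable, hence regular. So $q^\mu\omega'=g\Omega$ for some $g\in S_{d-n-1}$, and the equality of residues says that
\[\ini(g)=q^\mu h.\]

\smallskip\noindent\emph{Step 2: extension to $X$.}
By \eqref{full} there is $\sigma_0\in H^0(dL)$ with $\nu(\sigma_0)=0$ and $[\sigma_0]=q^\mu$. Regard $\sigma=T^{\lceil a\rceil}\sigma_0$ as a rational section of $L'=dL+kH$. Put
\[U_0=H^0(X,rL')/\sigma^r,\qquad U_j=(U_{j-1})_{Y_j}\quad(1\leq j\leq k).\]
Let $s\in H^0(rdL)$ satisfy $\nu(s)=ra$, and let $b'\in\{0,\dots,r\}^k$. Then $sT^{b'}/\sigma^r\in U_0$ has exponent $b'-r(\lceil a\rceil-a)$ along the flag. The entries of $r(\lceil a\rceil-a)$ are integers strictly between $0$ and $r$. So this exponent can be zero, or any unit vector, or its opposite. Hence $U_k\supset U$, and $U_{j-1}$ contains functions of positive and of negative order along $Y_j$.

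Apply Lemma \ref{ext} for $j=k,\dots,1$. It shows that the pullback of $\omega'$ to $F$ is the iterated residue of some $\omega''\in J(U_0,\frac1r)$, with a simple pole at each step. As before, $s'=\omega''\sigma$ is locally square integrable, so it is a regular section of $K_X+L'$. It satisfies
\[\nu(s')=\lfloor a\rfloor,\qquad[s']=\pm zg.\]
Therefore $s'^{\,2r}T^{2r(a-\lfloor a\rfloor)}$ is a section of $2r(d+1)L$ with exponent $2ra$ and leading coefficient $(Bg^2)^r\in S$. The initial form of this coefficient is a scalar multiple of $q^{r(2\mu+b)}$. This proves the claim.

\smallskip\noindent\emph{Step 3: conclusion.}
For $\mu\in\RR^{\cQ}_{\geq0}$, put $\psi(\mu)=\max\{t:(t\theta,\mu)\in\overline\cC\}$. This is finite because $\Delta$ is bounded. The function $\psi$ is non-negative, homogeneous and concave.

Let $\mu$ have positive integer entries. Then $(t\theta,\mu)$ is interior to $\cC$ for small $t>0$, hence for all $0<t<\psi(\mu)$. Approximating $t\theta$ by points $a$ as in the claim gives $\psi(\mu+\frac12b)\geq\psi(\mu)$. Choose a linear form $y\geq\psi$ with $y(\mu)=\psi(\mu)$. Then $y(b)\geq0$ for every $b$ as in the claim. Also $y\geq0$ on $\cQ$ and $y(u_0)\geq\lambda_0$. So $y/\lambda_0$ is admissible.

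Now take $\mu$ with $q^\mu$ proportional to $G^l\prod_{q\in\cQ}q$. Then $\psi(\mu)=y(\mu)\geq l\beta\lambda_0\deg G$. For rational $0<t<\psi(\mu)$, a multiple of $(t\theta,\mu)$ lies in the semigroup. Hence
\[\varphi\Big(\frac{\val(q^\mu)}{\deg q^\mu}\Big)\geq\frac{\psi(\mu)}{\deg q^\mu}\geq\beta\lambda_0\,\frac{l\deg G}{\deg q^\mu}.\]
Let $l\to\infty$ and use the upper semicontinuity of $\varphi$.
\end{proof}

\subsection{Degenerations of the branch divisor}
Choose the coordinates $u_1,\dots,u_n$ and an index $0\leq i\leq n-1$, with $i$ as large as possible, such that there are forms $B_j\in\CC[u_j,\dots,u_n]$ with $B_0=B$ and
\begin{equation}\label{chain}
B_j=u_ju_{j+1}^{2(n-j)+2}\ell_j+u_j^2B_{j+1}+u_j^3C_j\qquad(0\leq j<i).
\end{equation}
Here $\ell_j$ is a non-zero linear form in $u_{j+1},\dots,u_n$, and $C_j\in\CC[u_j,\dots,u_n]$. The condition is empty for $i=0$. It is preserved by linear changes of $u_{i+1},\dots,u_n$. Put $m=n-i$, so that $\deg B_i=2m+4$.

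For a divisorial valuation $v$ over a projective space, let $\ld(v)$ be its log discrepancy. We evaluate $v$ on forms in an affine chart meeting its center.

\begin{lemm}\label{klt}
Let $j\leq i$, and let $v$ be a divisorial valuation over $\operatorname{Proj}\CC[u_j,\dots,u_n]$ with $v(u_j)\geq\frac23\ld(v)$. Then $v(B_j)<2\ld(v)$. In particular $u_i^2\nmid B_i$.
\end{lemm}

\begin{proof}
For $j=0$ this holds because $(\PP^n,\frac12B)$ is klt. Suppose that $v$ is a counterexample for some $j\geq1$. Extend it to polynomials in $u_{j-1}$ by
\[v'\Big(\sum g_lu_{j-1}^l\Big)=\min_l\big(v(g_l)+2l\ld(v)\big).\]
Then $v'$ is divisorial, $\ld(v')=3\ld(v)$ and $v'(u_{j-1})=\frac23\ld(v')$. The first term of $B_{j-1}$ in \eqref{chain} is divisible by $u_{j-1}u_j^6$. Hence each of the three terms has value at least $6\ld(v)=2\ld(v')$. So $v'$ is a counterexample for $j-1$.
\end{proof}

In each case below we will choose $\xi_i,\dots,\xi_n$ pairwise distinct, except that possibly $\xi_{i+1}=\xi_{i+2}$, and such that
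\begin{equation}\label{xi}
\xi_i>\xi_l\geq0\quad(l>i),\qquad\xi(B_i)<3\xi_i.
\end{equation}
We then define, for $j=i-1,\dots,0$,
\[\xi_j=(2(n-j)+2)\xi_{j+1}+\xi(\ell_j)-\xi(B_{j+1}).\]
By descending induction, $\xi_j>3\xi_{j+1}>\xi(B_{j+1})$, and the first two terms of \eqref{chain} have the same $\xi$-degree $2\xi_j+\xi(B_{j+1})<3\xi_j$. Put $P=\ini(B_i)$. It follows that
\begin{equation}\label{Bbar}
\overline B=\sum_{j<i}M_j+u_0^2\cdots u_{i-1}^2P,\qquad M_j=u_0^2\cdots u_{j-1}^2u_ju_{j+1}^{2(n-j)+2}\ini(\ell_j).
\end{equation}
Each $\ini(\ell_j)$ is a multiple of a variable or, if $\xi_{i+1}=\xi_{i+2}$, possibly a linear form in $u_{i+1},u_{i+2}$.

For an admissible $y$ we write $y_l=y(u_l)$, with one exception. If $\xi_{i+1}=\xi_{i+2}$, then $y_{i+1}\geq y_{i+2}$ denote the two largest values of $y$, counted with repetition, on the linear forms in $u_{i+1},u_{i+2}$ which belong to $\cQ$.

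\begin{lemm}\label{ineq}
If $\cQ$ is large enough, every admissible $y$ has the following properties.
\begin{itemize}
\item[(1)] $y(P)\geq2(y_i+\dots+y_n)$. If the $\xi_l$ are distinct and $P$ has at most three terms, the same inequality holds for each term of $P$.
\item[(2)] Assume that
\begin{equation}\label{tail}
y_{i+1}+\dots+y_n\geq r_my_i.
\end{equation}
Then $y_j\geq\rho_j$ for $j\leq i$. Moreover $y_{j+1}\geq(1+\frac1{3n})\rho_{j+1}$ for each $j<i$ such that $\ini(\ell_j)$ is not a multiple of $u_{j+1}$.
\end{itemize}
\end{lemm}

\begin{proof}
Put $\mathbf u=u_0\cdots u_n$. Call a vector field \emph{diagonal} if it is a linear combination of the $u_l\partial_l$. We have $\Omega/\mathbf u=\bigwedge_{l\geq1}d\log(u_l/u_0)$. For a form $G\in\Gamma$, replacing the $l$-th factor by $d\log(G/u_0^{\deg G})$ multiplies this product by $u_l\partial_lG/G$. Together with Euler's formula, this shows that $DG/(G\mathbf u)$ is logarithmic whenever $D$ is diagonal and $DG\in\Gamma$.

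We have $y(\overline Bhh')\geq0$ for all logarithmic $h,h'$. Taking $G=\overline B$ and $G=D\overline B$, we get
\begin{equation}\label{DD}
y(D'D\overline B)\geq2(y_0+\dots+y_n)
\end{equation}
for all diagonal $D,D'$ with $D\overline B,\,D'D\overline B\in\Gamma$. If $\xi_{i+1}=\xi_{i+2}$, we run this argument with $u_{i+1},u_{i+2}$ replaced by two linear forms computing $y_{i+1},y_{i+2}$.

Let $\mathcal E$ be the Euler field divided by $2n+4$. For $j<i$, the field $D_j=2\mathcal E-u_j\partial_j$ acts by scalars on the $i+1$ summands in \eqref{Bbar}. It fixes $M_j$ and kills all later summands. So each summand equals $D\overline B$ for a linear combination $D$ of $\mathcal E$ and the $D_j$. Thus \eqref{DD} applies to each summand, with $D'=\mathcal E$.

If the $\xi_l$ are distinct, the $M_j$ are monomials. Adding a combination of the $D_j$ to a diagonal field then makes it kill all $M_j$, without changing its action on the last summand. Given two terms of that summand, some diagonal field fixes one and kills the other. So two diagonal fields isolate any one of three terms. We include in $\cQ$ the factors of the finitely many forms used here. This proves (1).

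For (2), put $\tau_j=y_{j+1}+\dots+y_n$. We show by descending induction that $\tau_j\geq r_{n-j}y_j$, the case $j=i$ being \eqref{tail}. Let $j<i$ and $l=n-j$. Inequality \eqref{DD} for $M_j$ reads
\[y_j\leq2l\,y_{j+1}+y(\ini(\ell_j))-2\tau_{j+1}.\]
If $\ini(\ell_j)$ is a multiple of $u_{j+1}$, then $y_j\leq(2l+1-2r_{l-1})y_{j+1}$, that is, $y_{j+1}\geq\alpha_ly_j$. Otherwise $y(\ini(\ell_j))\leq\tau_{j+1}$. Then $y_j\leq(2l-r_{l-1})y_{j+1}$, which gives $y_{j+1}\geq(1+\frac1{3n})\alpha_ly_j$. In both cases $\tau_j\geq(1+r_{l-1})y_{j+1}\geq r_ly_j$ by \eqref{rec}. Since $y_0\geq1$, assertion (2) follows.
\end{proof}

\subsection{The sharp estimate}

\begin{prop}\label{hard}
We have $\cV\geq2c\,p_k(\lambda)$. If $F$ is not special, then $\cV\geq2(c+\epsilon)p_k(\lambda)$.
\end{prop}

\begin{proof}
Once $\xi$ is chosen, put $\varphi_1=\min\{\varphi/\lambda_0,1\}$. Then $\varphi_1(e_0)=1$, and Lemma \ref{basic} gives
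\begin{equation}\label{ratio}
\frac{\cV}{p_k(\lambda)}\geq\frac{2I(\varphi_1)}{\sum_j\varphi_1(e_j)^k}.
\end{equation}
Below, $y$ is an arbitrary admissible homomorphism, and we omit non-zero scalar coefficients.

\smallskip\noindent\emph{The case $m=1$.}
Take $\xi_{n-1}=1$ and $\xi_n=0$. By Lemma \ref{klt}, $P$ is $u_{n-1}u_n^5$ or $u_n^6$. Accordingly, Lemma \ref{ineq}(1) gives $y_n\geq\frac13y_{n-1}$ or $y_n\geq\frac12y_{n-1}$. So \eqref{tail} holds, and $y_j\geq\rho_j$ for all $j$. By Proposition \ref{key}, the numbers $x_j=\varphi_1(e_j)$ satisfy $x_j\geq\rho_j$. The first assertion follows from \eqref{ratio} and Lemma \ref{num}(a).

Suppose that $F$ is not special. Then $P=u_n^6$, or some $\ell_j$ is not a multiple of $u_{j+1}$. In the latter case neither is $\ini(\ell_j)$, because $\xi$ is strictly decreasing. In both cases $x_l\geq(1+\frac1{3n})\rho_l$ for some $l\geq1$. So $x$ lies in a fixed compact set on which $h_k/p_k>c$, and the second assertion follows.

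\smallskip\noindent\emph{The case $m\geq2$.}
Write $y'=y_{i+1}$ and $y''=y_{i+2}$, and put
\[\eta(\sigma)=\rho_i^{-1}\,\varphi_1\big(\sigma e_{i+1}+(1-\sigma)e_{i+2}\big)\qquad(0\leq\sigma\leq1).\]
We will choose $u_{i+1},\dots,u_n$ and $\xi$ so that \eqref{tail} holds for all admissible $y$, and
\begin{equation}\label{goal}
\max\eta\geq\alpha_m,\qquad2\int_0^1\eta\geq s_m.
\end{equation}
This is enough. Indeed, Lemma \ref{ineq}(2) and Proposition \ref{key} give $\varphi_1(e_j)\geq\rho_j$ for $j\leq i$. The vector $x$ attached to $\varphi_1$ by Lemma \ref{edge} then lies in the compact set described in Lemma \ref{num}(b). So \eqref{ratio} gives $\cV\geq2(c+\epsilon)p_k(\lambda)$.

Since $\eta$ is concave and non-negative, \eqref{goal} holds whenever $\max\eta\geq s_m$. Once \eqref{tail} is known, we have $y_i\geq\rho_i$, and Proposition \ref{key} takes the following form:
\begin{itemize}
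\item[$(*)$] Let $Q\in\Gamma$ be a form of degree $d>0$ in $u_{i+1},u_{i+2}$, in which the factor $u_{i+1}$ has multiplicity $\sigma d$. If $0<\beta\leq1$ and $y(Q)\geq\beta d\,y_i$ for all admissible $y$, then $\eta(\sigma)\geq\beta$.
\end{itemize}

Let $G\in\CC[u_{i+1},\dots,u_n]$ be the coefficient of the lowest power of $u_i$ in $B_i$. Let $p$ be the largest multiplicity of an irreducible factor of $G$. By Lemma \ref{klt}, either $u_i\nmid B_i$ and $\deg G=2m+4$, or $u_i\mid B_i$ and $\deg G=2m+3$. In the second case $p\leq2m+1$. Indeed, a factor of higher multiplicity would be linear, and taking it as $u_{i+1}$ would contradict the maximality of $i$. So the following five cases are exhaustive. In each of them, the inequalities for $y$ come from Lemma \ref{ineq}(1).

\smallskip\noindent\emph{Case 1: $u_i\nmid B_i$ and $m\geq3$.}
Choose the coordinates so that $u_{i+1}^{2m+4}$ occurs in $G$. Take $\xi_{i+1}=0$, and the other $\xi_l$ with $l\geq i$ positive and distinct, $\xi_i$ being the largest. Then $P=u_{i+1}^{2m+4}$, so $y'\geq y_i/(m+1)\geq s_my_i$. This gives \eqref{tail}, and $\eta(1)\geq s_m$ by $(*)$.

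\smallskip\noindent\emph{Case 2: $u_i\nmid B_i$, $m=2$ and $p\leq7$.}
Let $u_{i+1}$ be a factor of multiplicity $p$ of the binary form $G$. Take $(\xi_i,\xi_{i+1},\xi_{i+2})=(8,1,0)$. Then $P=u_{i+1}^pu_{i+2}^{8-p}$, so
\[(p-2)y'+(6-p)y''\geq2y_i.\]
Dropping a negative term if there is one, we find a monomial $Q$ of degree $4$ or $5$ with $y(Q)\geq2y_i$. So $y'+y''\geq\frac25y_i$, which gives \eqref{tail}, and $\max\eta\geq\frac25>s_2$.

\smallskip\noindent\emph{Case 3: $u_i\nmid B_i$, $m=2$ and $p=8$.}
We may assume that $G=u_{i+1}^8$. Apply Lemma \ref{klt} to the monomial valuation with $v(u_i)=2$ and $v(u_{i+1})=1$. It shows that $B_i$ has a term $u_i^au_{i+1}^bu_{i+2}^{8-a-b}$ with $2a+b<6$, and necessarily $a\geq1$.

Take $\xi_{i+1}=1$ and $\xi_{i+2}=0$. Let $\xi_i$ be the maximum of $(8-b)/a$ over all terms of $B_i$ with $a\geq1$. Then $\xi_i\geq\frac72$ and $\xi(B_i)=8$, so \eqref{xi} holds. The form $P$ has at most three terms. One of them is $u_{i+1}^8$, which gives
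\[3y'\geq y_i+y''.\]
This implies \eqref{tail} and $\eta(1)\geq\frac13$. Also $P$ has a term of one of the following two kinds.
\begin{itemize}
\item A term $u_i^2u_{i+1}^bu_{i+2}^{6-b}$ with $b\leq1$ gives $3y''\geq y'$. Then $y'\geq\frac38y_i$ and $\eta(1)\geq s_2$.
\item A term $u_iu_{i+1}^bu_{i+2}^{7-b}$ with $b\leq4$ gives $(b-2)y'+(5-b)y''\geq y_i$. A convex combination with $3y'\geq y_i$ gives $2y'+y''\geq y_i$. So $\eta\geq\frac13$ on $[\frac23,1]$, and $2\int\eta\geq\frac49$.
\end{itemize}
Either way, \eqref{goal} holds.

\smallskip
In the last two cases we put $d=2m-1$. Note that $\frac1d\geq\alpha_m$ and $\frac3{3d-2}\geq s_m$.

\smallskip\noindent\emph{Case 4: $u_i\mid B_i$ and $4\leq p\leq2m+1$.}
Write $B_i=u_iG+u_i^2G'+u_i^3C$ with $G'\in\CC[u_{i+1},\dots,u_n]$. Let $q$ be an irreducible factor of $G$ of multiplicity $p$. Apply Lemma \ref{klt} to the monomial valuation at the generic point of $\{u_i=q=0\}$ with $v(u_i)=2$ and $v(q)=1$. It shows that $q$ has multiplicity $b\leq1$ in $G'$.

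Choose the coordinates so that the $u_{i+2}$-vertex is a general point of $\{q=0\}\subset\PP^{m-1}$, and $\partial q/\partial u_{i+1}\neq0$ there. Take $\xi_i=p-b$, $\xi_{i+1}=1$, $\xi_{i+2}=0$, and $\xi_{i+3},\dots,\xi_n$ distinct in the interval $(1,2)$. Then $\xi(B_i)=2p-b<3\xi_i$, and
\[P=u_iu_{i+1}^pu_{i+2}^{2m+3-p}+u_i^2u_{i+1}^bu_{i+2}^{2m+2-b}.\]
Put $\kappa=(p-2)/d\in[\frac2d,1]$. The two terms give
\[\kappa y'+(1-\kappa)y''\geq\frac{y_i}d,\qquad d\,y''\geq y'.\]
Hence
\[\kappa y''\geq\frac{y_i}{d(d-1+1/\kappa)}\geq\frac{2y_i}{d(3d-2)}.\]
Adding this to the first inequality gives $y'+y''\geq\frac3{3d-2}y_i$, so \eqref{tail} holds. By $(*)$, we have $\eta(\kappa)\geq\frac1d$ and $\kappa\eta(0)\geq\frac2{d(3d-2)}$. By concavity,
\[2\int_0^1\eta\geq\eta(\kappa)+\kappa\eta(0)\geq\frac3{3d-2}.\]

\smallskip\noindent\emph{Case 5: $u_i\mid B_i$ and $p\leq3$.}
For general coordinates, the binary form $\overline G=G(u_{i+1},u_{i+2},0,\dots,0)$ has only factors of multiplicity at most $3$. Its degree is $2m+3\geq7$. So it has a divisor $G_5$ of degree $5$ whose factors have multiplicity at most $2$. After a linear change of $u_{i+1},u_{i+2}$, we may assume that both divide $G_5$.

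Take $\xi_{i+1}=\xi_{i+2}=0$, and the other $\xi_l$ with $l\geq i$ positive and distinct, $\xi_i$ being the largest. Then $P=u_i\overline G$. Recall that $y'\geq y''$ are now the two largest values of $y$ on the binary linear forms in $\cQ$. So
\[y_i+2(y'+y'')\leq y(\overline G)\leq3y'+2my''\leq\tfrac{2m+3}2(y'+y'').\]
Thus $y'+y''\geq\frac2dy_i$, and \eqref{tail} holds.

Let $G_4$ be $G_5/u_{i+1}$ or $G_5/u_{i+2}$. Then $y(G_4)\leq2(y'+y'')$, so $y(\overline G/G_4)\geq y_i$. The two forms $\overline G/G_4$ have degree $d$, and the multiplicities of $u_{i+1}$ in them differ by one. By $(*)$, $\eta\geq\frac1d$ on an interval of length $\frac1d$. Therefore
\[2\int_0^1\eta\geq\frac1d\Big(1+\frac1d\Big)\geq\frac3{3d-2}.\qedhere\]
\end{proof}

\section{Irregular varieties with small slope}

We return to the notation of the introduction.

\subsection{The lower bound}
We prove the inequality of Theorem \ref{main} together with Theorem \ref{gap}. For $k=1$ we have $c_{n,1}=1$, and the inequality is Theorem \ref{jiang}. Let $k\geq2$. By generic vanishing \cite{Ha} and semicontinuity, $h^0(f_*\omega_X\otimes Q)\geq\chi(f_*\omega_X)$ for all $Q\in\operatorname{Pic}^0(A)$, with equality for general $Q$.

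Assume first that the canonical map of $F$ is birational. Then the covering gonality of $F$ is at least $3$ by \cite[Section 1]{BDELU}, and hence so is its degree of irrationality. The full form of Jiang's theorem \cite[Theorem 3.9 and Section 2.4]{J} gives
\[\vol(X)\geq\min\Big\{\frac{(n+k)!}{n!}\,\delta,\ k!\,\delta_1\Big\}\chi(f_*\omega_X),\]
where $\delta\geq\min\{\frac{\operatorname{irr}(F)}{n+1},1\}$ and $\delta_1\geq\operatorname{cov.gon}(F)$. Since $\binom{n+k}k\geq\max\{3,n+1\}$, we get $\vol(X)\geq3\,k!\,\chi(f_*\omega_X)$. This suffices because $c_{n,k}<\frac32$.

Assume now that the canonical map has degree at least $2$. Take $F$ very general. Put $C=2c_{n,k}$ if $F$ is special, and $C=2(c_{n,k}+\epsilon)$ otherwise. Let $\Theta$ be a very ample divisor on $A$, and let $f_M\colon X_M\to A$ be the base change of $f$ by multiplication by $M$.

For each connected component $X'$ of $X_M$, compose $f_M$ with a finite linear projection of $f_M(X')$. This gives a surjective morphism $\pi\colon X'\to\PP^k$ with $H=f_M^*\Theta$, and $F$ is isomorphic to a component of a very general fiber of $\pi$. Propositions \ref{easy} and \ref{hard} and Lemma \ref{reduction} give
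\[\vol\big(K_{X'}+(2k+1)f_M^*\Theta\big)\geq C\,k!\,p_g(X').\]
The cover $X_M\to X$ is \'etale of degree $M^{2\dim A}$, and $f_M^*\Theta$ is numerically the pullback of $M^{-2}f^*\Theta$. Moreover $\sum_{X'}p_g(X')\geq M^{2\dim A}\chi(f_*\omega_X)$. Summing over $X'$, we obtain
\[\vol\Big(K_X+\frac{2k+1}{M^2}f^*\Theta\Big)\geq C\,k!\,\chi(f_*\omega_X).\]
We conclude by letting $M\to\infty$. \qed

\subsection{Varieties attaining the bound}
Examples of small slope fibered by curves were given by Zhang \cite{Z2}, based on a communication of Hu. The following double covers complete the proof of Theorem \ref{main} for all $n,k\geq1$.

Let $A$ be an abelian variety of dimension $k$ with a very ample divisor $\Theta$. Put $x_j=w_{n-j}$ and $\mathcal F=\bigoplus_{j=0}^n\cO_A(x_j\Theta)$. Let $Y=\PP(\mathcal F)$, with ample tautological class $D$ and coordinates $u_j\in H^0(D-x_j\Theta)$. Then
\[2(D-K_Y)=(2n+4)D-2\Big(\sum x_j\Big)\Theta.\]
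In a section of this class, the coefficient of a monomial $u^a$ is a section of $\big(\sum(a_j-2)x_j\big)\Theta$. This multiple of $\Theta$ is positive for $u_0^{2n+4}$. By the recurrence defining the $w_m$, it is zero for the monomials
\[M_j=u_0^2\cdots u_{j-1}^2u_ju_{j+1}^{2(n-j)+3}\qquad(0\leq j<n).\]
Let $\mathcal B\in|2(D-K_Y)|$ be a general divisor whose equation involves only these $n+1$ monomials.

We claim that $(Y,\frac12\mathcal B)$ is klt. The base ideal $\mathfrak b$ of this linear system is generated by the $n+1$ monomials. By \cite[Proposition 9.2.26]{L}, it suffices to show that the multiplier ideal of $\mathfrak b^{1/2}$ is trivial. Suppose that it is not trivial in the chart $u_l\neq0$. By Howald's theorem \cite[Theorem 9.3.27]{L}, there is then a non-zero $v\in\RR_{\geq0}^{n+1}$ with $v_l=0$, such that $\sum(a_j-2)v_j\geq0$ for each generator $u^a$. The generator $u_0^{2n+4}$ forces $v_0>0$, and $M_j$ forces $(2(n-j)+1)v_{j+1}\geq v_j$. So all $v_j$ are positive, a contradiction.

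Let $\overline X\to Y$ be the double cover branched along $\mathcal B$ and associated with $D-K_Y$. It is Gorenstein, and it is klt by \cite[Proposition 5.20]{KM}. So it has canonical singularities. Its canonical class is the pullback of $D$, hence ample.

Let $X$ be a resolution of $\overline X$, and let $f\colon X\to A$ be the induced morphism. The canonical map of a general fiber has degree $2$ onto $\PP^n$, and $f_*\omega_X=\mathcal F$. The fibers of $f$ are connected and
\[q(X)=k+h^1(Y,K_Y-D)=k+h^{n+k-1}(A,\mathcal F)=k,\]
so $f$ is the Albanese morphism. Finally,
\[\vol(X)=2D^{n+k}=2h_k(x)\,\Theta^k,\qquad\chi(f_*\omega_X)=\frac{p_k(x)\,\Theta^k}{k!}.\]
Thus $\vol(X)=2\,k!\,c_{n,k}\,\chi(f_*\omega_X)>0$. \qed

\end{document}
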